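# Insertions Make the Rank Error of the MultiQueue Unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MultiQueue spreads its elements over $n$ priority queues. It inserts into a random queue and deletes from the better of two random queues. Walzer and Williams determined its long-term rank error exactly when only deletions occur, obtaining an expectation of $\frac56n-1+\frac1{6n}$. They conjectured that insertions cannot make this worse.

We disprove the conjecture. For every fixed $n\ge2$, the worst-case expected rank error after $m$ operations is $\Theta(\sqrt m)$, even though the operations are fixed in advance. The lower bound comes from alternating insertions of decreasing keys with deletions and ending with a run of deletions.

Every deletion scheme covered by Walzer and Williams, except always deleting the minimum, has an expected rank error that grows polynomially in $m$. For the best of $c$ random queues with $1<c<2$, we determine the worst case as $\Theta(\sqrt{nm})$, which is tight in both parameters. For $c=2$ we prove the bounds $\Omega(n^{2/3}m^{1/3}+\sqrt m)$ and $O(\sqrt{nm})$.

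## 1 Introduction

A concurrent priority queue that always returns its minimum makes all threads compete for one element. *Relaxed* priority queues avoid this by allowing a deletion to return a larger element. The price is the *rank error*, the number of stored elements that are smaller than the one returned.

**The MultiQueue.** The MultiQueue of Rihani, Sanders and Dementiev [5] consists of $n$ sequential priority queues. An insertion goes to a uniformly random queue. A deletion samples two queues independently and removes the smaller of their minima. More generally, the *$c$-MultiQueue* with $c>1$ samples $\lfloor c\rfloor+1$ queues with probability $c-\lfloor c\rfloor$, and $\lfloor c\rfloor$ queues otherwise.

**Existing theory on the MultiQueue.** Alistarh, Kopinsky, Li and Nadiradze [1] proved an expected rank error of $O(n)$ for executions that behave as if all insertions preceded all deletions. For this deletion-only setting, Walzer and Williams [7] found the exact limiting distribution. Their theorem covers every stable deletion scheme that selects a queue according to the rank of its minimum. They conjectured that adversarial insertions cannot increase the expected rank error beyond its deletion-only value. Williams and Sanders [8] list the analysis of general operation sequences as open, and we know of no later work that settles it.

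**Related processes.** Bansal and Kuszmaul [2] showed that two-choice balls-into-bins allocation can become badly unbalanced under an oblivious sequence of insertions and deletions. There the adversary names the balls to be deleted, and we do not use their construction.

Closer to our argument is Sheffield's last-in-first-out inventory model [6], extended to more than two products by Mao and Zhou [4]. Sheffield splits the history at the freshest unsold item and exploits the symmetry of what came before. We borrow this idea in Lemmas 6 and 11. His results do not imply ours, because his productions and orders arrive in random order. The $2$-MultiQueue with $n=2$ corresponds to his parameter $p=\frac12$, where the imbalance after $t$ steps is $o(\sqrt t)$.

**Contribution.** We remove the deletion-only hypothesis and show that the conjecture fails for every scheme that is relaxed at all. For the $c$-MultiQueue we find the optimal growth rate in the number of operations. For $c<2$ we also find the optimal dependence on $n$, while for $c\ge2$ a gap in $n$ remains. Sampling distinct queues does not restore a bounded rank error.

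The main observation is that, under our operation sequence, the inserted elements remaining in any one queue form a renewal process. This takes the place of the product-form distribution in [7].

## 2 Formal Model and Results

We take the sequential model of [7] and add insertions.

**The $\sigma$-MultiQueue.** There are $n\ge2$ queues and a distribution $\sigma=(\sigma_1,\dots,\sigma_n)$ on $[n]$. Initially, each of the keys $1,2,3,\dots$ is placed in an independent, uniformly random queue. An insertion places its key in the same way. Inserted keys are distinct real numbers that differ from the initial keys.

The minimum of a queue is its *top-element*, and the queue with the $i$th smallest top-element has *rank* $i$. A deletion draws $i\sim\sigma$ and removes the top-element of the queue of rank $i$. We write $\sigma_{\le i}=\sigma_1+\dots+\sigma_i$. The main theorem of [7] assumes

$$\sigma_{\le i}>\tfrac in\qquad\text{for all } i\in[n-1].\tag{☆}$$

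**The worst-case rank error.** Consider a sequence of at most $m$ operations that ends with a deletion. The sequence, including its keys, is fixed before any random choice is made. Let $R(m)$ be the supremum, over all such sequences, of the expected rank error of the last deletion. The conjecture implies that $R$ is bounded whenever (☆) holds.

All our lower bounds use one pattern. *Round* $j$ inserts the key $-j$ and then performs one deletion. We run a number of rounds, possibly followed by further deletions.

**Theorem 1.** *Fix $n\ge2$ and $\sigma$ with $0<\sigma_1<1$. Then the following hold, with constants depending on $\sigma$.*

1. *$R(m)=\Omega(m^{1/(42n)})$.*
2. *If $\sigma_n>0$, then $R(m)=\Omega(\sqrt m)$.*
3. *If $\sigma_n>0$, then the expected rank error of the deletion in round $t$ tends to infinity with $t$.*

Part 3 shows that the conjecture fails even on average over all deletions. Since (☆) implies $\sigma_1>0$, part 1 gives a complete classification.

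**Corollary 2.** *Let $\sigma$ satisfy (☆). Then $R$ is bounded if and only if $\sigma_1=1$, that is, if and only if every deletion returns the minimum.*

**Application to the $c$-MultiQueue.** The $c$-MultiQueue is a $\sigma$-MultiQueue with $\sigma_n>0$. For it we obtain bounds that are uniform in $n$.

**Theorem 3.** *For every $c>1$ there is a constant $C$ such that the $c$-MultiQueue satisfies, for all $n\ge2$ and $m\ge Cn$,*

$$\frac nC\left(\Big(\frac mn\Big)^{1/(k+1)}+\Big(\frac m{n^k}\Big)^{1/2}\right)\le R(m)\le C\sqrt{nm},\qquad\text{where } k=\lfloor c\rfloor .$$

*In particular:*

1. *For fixed $n$ and $c$ we have $R(m)=\Theta(\sqrt m)$.*
2. *For $1<c<2$ we have $R(m)=\Theta(\sqrt{nm})$.*
3. *For $c=2$ we have $R(m)=\Omega(n^{2/3}m^{1/3}+\sqrt m)$.*

So the bound $O(n)$ fails as soon as $m/n\to\infty$.

**Sampling distinct queues.** One might blame the rare deletions that sample the same queue twice. Excluding them does not help.

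**Theorem 4.** *Let $c\ge2$ be an integer, and let each deletion use the best of $c$ distinct random queues. There is a constant $C=C(c)$ such that, for all $n>c$ and $m\ge Cn$,*

$$\frac nC\left(\min\Big\{\Big(\frac mn\Big)^{1/(c+1)},\,n\Big\}+\Big(\frac mn\Big)^{1/(42c)}\right)\le R(m)\le C\sqrt{nm}.$$

With two distinct queues, the lower bound $\Omega(n^{2/3}m^{1/3})$ therefore persists up to $m=n^4$.

Our lower bounds count only inserted elements. They remain valid if the MultiQueue starts empty and, as in [8], a deletion that finds no element is charged the number of stored elements.

**Conventions.** We call the schemes of Theorems 3 and 4 *sampling schemes*. Such a deletion draws a nonempty set of at most $d$ queues, from a distribution that is invariant under permuting the queues. It *inspects* these queues and removes their smallest element. For a general $\sigma$ we say that a deletion inspects all queues, and set $d=n$.

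The *random choice* of an insertion is its queue. That of a deletion is its rank or its sampled set. A sampling scheme can be described in either way, without changing the distribution of the states. Finally,

$$g(j)=1-\sigma_{\le n-j}$$

is the probability that a deletion uses one of the $j$ queues with the largest top-elements.

## 3 A Renewal Analysis of the $\sigma$-MultiQueue

### 3.1 Warm-Up: Two Queues

Let $n=2$. The key inserted in a round is the new minimum, so with probability $\sigma_1$ it is deleted at once. Otherwise its queue gains an element and the other queue loses one. Both queues are equally likely to gain, whatever happened before.

The net growth of a queue is therefore a lazy simple random walk, typically of order $\sqrt t$ after $t$ rounds. The newest element decides every comparison, so the deletions do not correct the imbalance beneath it. For larger $n$ the increments are dependent, and we need more structure.

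### 3.2 Young Elements and Leaks

Let $I$ be an interval of consecutive rounds. Elements inserted during $I$ are *young* for $I$, and those present at its start are *old*. Every young element is smaller than every old one. A deletion in $I$ that removes an old element is a *leak* of $I$. For a queue $a$ we define:

- $X_a(I)$, the number of young elements in $a$ at the end of $I$;
- $S(I)$, the number of leaks of $I$;
- $F_a(I)$, the number of leaks of $I$ that inspect $a$.

Since $I$ contains equally many insertions and deletions, $S(I)=\sum_aX_a(I)$.

**Observation 5.** *The evolution of the young elements during $I$, and during any deletions that directly follow $I$, depends only on the random choices made since the start of $I$. In particular, $X_a(I)$, $S(I)$ and $F_a(I)$ are functions of the choices made in $I$.*

*Proof.* If $K$ queues contain young elements, they have the ranks $1,\dots,K$, in an order determined by the young elements. A deletion of rank $i\le K$ thus removes a young element that does not depend on the old ones. A deletion of rank $i>K$ removes an old element. Likewise, a sampled set yields its smallest young element if it has one, and an old element otherwise. ∎

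These variables are therefore independent for disjoint intervals, and their distributions depend only on $t=|I|$. We write $X(t)$, $S(t)$ and $F(t)$, and put

$$\ell(t)=\mathbb E[X(t)],\qquad z(t)=\Pr[X(t)=0].$$

By symmetry, $\mathbb E[S(t)]=n\ell(t)\le t$ and $\mathbb E[F(t)]\le d\,\ell(t)$.

Suppose $I$ consists of an interval $I'$ followed by an interval $I''$. The leaks of $I$ within $I'$ are exactly the leaks of $I'$, and those within $I''$ are leaks of $I''$. Also, elements young for $I''$ are young for $I$. Hence

$$\begin{gathered}
X_a(I'')\le X_a(I),\qquad F_a(I')\le F_a(I)\le F_a(I')+F_a(I''),\\
\max\{S(I'),S(I'')\}\le S(I)\le S(I')+S(I'').
\end{gathered}\tag{1}$$

In particular, $\ell$ is non-decreasing and $z$ is non-increasing, with $z(0)=1$.

The rest of the analysis rests on the following lemma.

**Lemma 6.** *Let $J_1,J_2,\dots$ be independent with values in $\{1,2,\dots\}\cup\{\infty\}$ and $\Pr[J_i>t]=z(t)$. Then $X(t)$ has the same distribution as $\max\{j\ge0: J_1+\dots+J_j\le t\}$.*

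*Proof.* Let $|I|=t$. For $j\in[t]$, consider the event that, at the end of $I$, the top-element of queue $a$ is the element inserted in the $j$th last round. By Observation 5, this event depends only on the last $j$ rounds. Its probability is $z(j-1)-z(j)$.

On this event, that element has been in $a$ since its insertion, so no earlier element has left $a$ since then. All later insertions into $a$ have been deleted. Thus $X_a(I)=1+X_a(I')$, where $I'$ consists of the first $t-j$ rounds, and $X_a(I')$ is independent of the event.

With the remaining probability $z(t)$ we have $X_a(I)=0$. The renewal count obeys the same recursion, so the claim follows by induction on $t$. ∎

**Lemma 7.** *Let $t,k\ge1$ be integers and $\ell=\ell(t)$.*

1. *$\frac1t\sum_{r=0}^{t-1}z(r)\ge\frac1{1+\ell}$.*
2. *$\mathbb E[Y^2]\le\mathbb E[Y]+2\,\mathbb E[Y]^2$ for each $Y\in\{X(t),S(t),F(t)\}$.*
3. *If $\ell\ge1$, then $\Pr[X(kt)\ge k\ell/2]\ge12^{-k}$.*

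*Proof.* We realise $X(t)$ as in Lemma 6.

For part 1, the variables $\min\{J_i,t\}$ have mean $\sum_{r<t}z(r)$, and the first $X(t)+1$ of them sum to at least $t$. Since $X(t)+1$ is a bounded stopping time, Wald's identity gives $(1+\ell)\sum_{r<t}z(r)\ge t$.

For part 2, note that $\binom Y2=\sum_{j\ge1}(Y-j)_+$. It thus suffices to show that $\mathbb E[(Y-j)_+]\le\Pr[Y\ge j]\,\mathbb E[Y]$. For $X(t)$, restart the renewal process at its $j$th renewal. For $S(t)$ and $F(t)$, condition on the history up to the round of the $j$th counted leak. By (1), the number of later counted leaks is at most the corresponding count for the interval of remaining rounds. That count has conditional mean at most $\mathbb E[Y]$.

For part 3, part 2 gives $\mathbb E[X(t)^2]\le3\ell^2$. By the Paley–Zygmund inequality,

$$\Pr[X(t)\ge\ell/2]\ge\frac{\ell^2}{4\,\mathbb E[X(t)^2]}\ge\frac1{12}.$$

So a group of $\lceil\ell/2\rceil$ variables $J_i$ sums to at most $t$ with probability at least $\frac1{12}$. If this happens for each of the first $k$ groups, then $X(kt)\ge k\ell/2$. ∎

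### 3.3 How Many Young Elements Remain

By Lemma 7, if $\ell$ is small then a queue often has no young element. This causes leaks, and leaks increase $\ell$. The next lemma makes this precise.

**Lemma 8.** *Let $\varphi$ be convex and non-decreasing on $[0,n]$, with $\varphi(j)\le g(j)$ for $j=0,\dots,n$. Then*

$$n\,\ell(t)\ge t\cdot\varphi\Big(\frac n{2+2\ell(t)}\Big).$$

*Proof.* Consider the interval of rounds $1,\dots,t$. Let $Z_r$ be the number of queues without young elements just before the deletion of round $r+1$. Then $\mathbb E[Z_r]=n\,z(r)(1-\frac1n)\ge\frac n2z(r)$. Given $Z_r$, this deletion is a leak with probability $g(Z_r)$. Jensen's inequality gives

$$n\,\ell(t)=\sum_{r=0}^{t-1}\mathbb E[g(Z_r)]\ge t\cdot\varphi\Big(\frac n{2t}\sum_{r=0}^{t-1}z(r)\Big),$$

and Lemma 7(1) completes the proof. ∎

If $\sigma_n=0$, one queue without young elements does not suffice for a leak. We then need a different argument for growth.

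**Lemma 9.** *If $\sigma_1<1$, then $S(t)\to\infty$ in probability, and hence $\ell(t)\to\infty$. If $\ell(t_0)\ge1$, then*

$$\ell(t)\ge\tfrac12(t/t_0)^{1/(42d)}\qquad\text{for all } t\ge t_0.$$

*Proof.* Fix $j$. With positive probability, all insertions in an interval of $j$ rounds go to one queue and no deletion has rank $1$. Then all $j$ deletions are leaks. By (1), $S(Nj)$ is at least the maximum of $N$ independent copies of $S(j)$. Hence $\Pr[S(t)\ge j]\to1$.

For the second claim, let $\ell=\ell(t)\ge1$. Put $k=10d$, $N=4\cdot12^k$ and $T=Nkt$. We show that $\ell(T)\ge2\ell$.

Suppose not, and divide $T$ rounds into $N$ blocks of $kt$ rounds. Consider a block $B$, and let $I$ be the interval of all later rounds. By Lemma 7(3), $X_a(B)\ge5d\ell$ with probability at least $12^{-k}$. Independently, $F_a(I)\le4d\ell$ with probability at least $\frac12$, because $\mathbb E[F_a(I)]\le d\,\ell(T)<2d\ell$.

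During $I$, an element inserted in $B$ can leave queue $a$ only through a leak of $I$ that inspects $a$. So if both events occur, at least $d\ell$ elements inserted in $B$ are still in $a$ at the end. Summing over the blocks gives

$$\ell(T)\ge N\cdot\tfrac12\,12^{-k}\cdot d\ell\ge2\ell,$$

a contradiction.

Since $Nk=40d\cdot12^{10d}\le2^{42d}$, we have $\ell(2^{42d}t)\ge2\ell(t)$ whenever $\ell(t)\ge1$. Iterating from $t_0$ gives the claim. ∎

### 3.4 From Young Elements to Rank Errors

At the moment of a leak, the young elements occupy few queues. We show that a long run of such elements can be preserved and then exposed to a deletion.

**Lemma 10.** *Let $0<\sigma_1<1$. There is an integer $C=C(\sigma)$ such that $R(Ct)\ge\ell(t)/C$ whenever $\ell(t)\ge1$.*

*Proof.* Let $h\ge2$ be the largest index with $\sigma_h>0$. Put $\ell=\ell(t)$ and

$$\mu=\lceil2n\ell\rceil,\qquad s=\lceil2\mu/\sigma_1\rceil,\qquad\kappa=2\mu+s,\qquad k=\lceil30n/\sigma_1\rceil.$$

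Then $4\le\mu\le3n\ell$ and $\kappa\le5\mu/\sigma_1\le k\ell/2$.

Let $\tau$ be the round of the $\kappa$th leak of the interval that starts with round $1$. By Lemma 7(3),

$$\Pr[\tau\le kt]\ge\Pr[X(kt)\ge\kappa]\ge12^{-k}.$$

Hence there is a $j\in[k]$ such that $(j-1)t<\tau\le jt$ has probability at least $12^{-k}/k$. Our sequence consists of $jt$ rounds, then $s$ deletions, then one final deletion. Since $n\ell\le t$, its length is $O(t)$, with a constant depending only on $\sigma$.

Assume $(j-1)t<\tau\le jt$. Let $W$ be the set of inserted elements present after round $\tau$, so $|W|=\kappa$. The deletion of round $\tau$ had rank at most $h$ and was a leak. Therefore $W$ occupies at most $h-1$ queues. We now require three further events, each determined by fresh random choices.

1. *The interval $I$ of rounds $\tau+1,\dots,jt$ satisfies $S(I)\le\mu$.* Since $|I|<t$, this has probability at least $\frac12$ by Markov's inequality. Afterwards at most $\mu$ elements young for $I$ remain, and $W$ has lost at most $\mu$ elements.
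2. *At least $\mu$ of the next $s$ deletions have rank $1$.* Their number is binomial with mean at least $2\mu\ge8$, so this has probability at least $\frac12$ by Chebyshev's inequality. A deletion of rank $1$ removes the overall minimum, so no element young for $I$ is left. At least $\kappa-\mu-s=\mu$ elements of $W$ remain.
3. *The final deletion has rank $h$.* This has probability $\sigma_h$. The remaining inserted elements all belong to $W$ and occupy at most $h-1$ queues. The deletion therefore removes an initial element, with rank error at least $\mu$.

The expected rank error is thus at least $\frac{12^{-k}}{4k}\,\sigma_h\,\mu$, and $\mu\ge\ell$. ∎

We also need an exact identity. It says that queues without young elements must have lost many old ones.

**Lemma 11.** *Perform $t$ rounds followed by $s\ge0$ deletions. At the end, let $X_a$ be the number of inserted elements in queue $a$, and let $L_a$ be the number of initial elements that $a$ has lost. Then*

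$$\mathbb E\big[L_a\mathbf 1_{X_a=0}\big]=\frac sn+\Pr[X_a>0].$$

*Proof.* Let $D=X_a-L_a$ be the net growth of queue $a$, and let $D_j$ be its net growth during the first $j$ rounds. The total net growth of all queues is deterministic. By symmetry, $\mathbb E[D_j]=0$ and $\mathbb E[D]=-s/n$.

Let $T_j$ be the event that the final top-element of $a$ is the key $-j$. As in the proof of Lemma 6, we have $D=D_{j-1}+1$ on $T_j$. By Observation 5, $T_j$ is independent of $D_{j-1}$. Hence $\mathbb E[D\mathbf 1_{T_j}]=\Pr[T_j]$.

Summing over $j\in[t]$ gives $\mathbb E[D\mathbf 1_{X_a>0}]=\Pr[X_a>0]$. Subtract this from $\mathbb E[D]=-s/n$, and use that $D=-L_a$ when $X_a=0$. ∎

We can now prove the main theorem.

*Proof of Theorem 1.* Part 1 follows from Lemma 9 with $d=n$ and from Lemma 10.

For part 2, we have $g(j)\ge\sigma_n$ for $j\ge1$, so Lemma 8 applies with $\varphi(x)=\sigma_nx/n$. It gives $\ell(t)(1+\ell(t))\ge\sigma_nt/(2n)$. Thus $\ell(t)=\Omega(\sqrt t)$, and Lemma 10 applies again.

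For part 3, take independent random choices for a sequence of rounds that extends infinitely into the past. Let $I_t$ be the last $t$ rounds. By Observation 5, the variables $X_a(I_t)$ and $S(I_t)$ are well defined, and by (1) they are non-decreasing in $t$.

Let $B_t$ be the event that $X_a(I_t)=0$ for some $a$. These events decrease with $t$. We sum Lemma 11 with $s=0$ over all queues and use $\sum_aL_a=S(t)$. For $t\ge1$ this gives

$$\mathbb E\big[S(I_t)\mathbf 1_{B_t}\big]\ge n(1-z(t))\ge n(1-z(1))=1-\sigma_1.\tag{2}$$

Put $Y_t=\max_{r\le t}S(I_r)\mathbf 1_{B_r}$ and $Y=\lim_tY_t$. Suppose that $\mathbb E[Y]<\infty$. By Lemma 9 and monotonicity, $S(I_t)\to\infty$ almost surely. So $Y=\infty$ almost surely on $\bigcap_tB_t$, which forces $\Pr[B_t]\to0$. The left side of (2) is then at most $\mathbb E[Y\mathbf 1_{B_t}]\to0$, a contradiction. Hence $\mathbb E[Y_t]\to\infty$ by monotone convergence.

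Now identify the first $t$ rounds of the MultiQueue with $I_t$. If $B_r$ occurs for some $r\le t$, then the top-element of the queue of rank $n$ exceeds all $S(I_r)$ remaining elements that are young for $I_r$. So it exceeds at least $Y_t$ elements. With probability $(1-\frac1n)\sigma_n$, the insertion of round $t+1$ avoids this queue and the deletion uses it. The expected rank error in round $t+1$ is therefore at least $(1-\frac1n)\,\sigma_n\,\mathbb E[Y_t]$, which tends to infinity. ∎

## 4 Application to the $c$-MultiQueue

The constant in Lemma 10 deteriorates quickly with $n$. For sampling schemes, Lemma 11 lets us recover the full amount $n\ell(t)$ up to a constant factor.

**Lemma 12.** *Consider a sampling scheme, and let $\delta=(96d)^{-2}$. If $\ell(t)\ge1$, then*

$$R(3t)\ge\frac{g(\lceil\delta n\rceil)}{128}\cdot n\,\ell(t).$$

*Proof.* Put $\ell=\ell(t)$ and $s=\lfloor n\ell/2\rfloor$. Since $n\ell\ge2$, we have $s\ge n\ell/4$. We perform $t$ rounds, then $s$ deletions, then one final deletion. Since $n\ell\le t$, these are at most $3t$ operations.

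Consider the state before the final deletion. Let $X_a$ and $L_a$ be as in Lemma 11, and put

$$S=\sum_aX_a,\qquad Z=\{a:X_a=0\}.$$

Let $G$ be the event $|Z|\ge\delta n$, and let $p=1-\Pr[G]$. On $G$, the final deletion uses a queue in $Z$ with probability at least $g(\lceil\delta n\rceil)$. Its rank error is then at least $S$. So it suffices to show that

$$\mathbb E[S\mathbf 1_G]\ge n\ell/128.\tag{3}$$

*Case $p\le\frac1{16}$.* We have $S(t)-s\le S\le S(t)$. Thus $\mathbb E[S]\ge n\ell/2$, and $\mathbb E[S^2]\le3(n\ell)^2$ by Lemma 7(2). The Cauchy–Schwarz inequality gives

$$\mathbb E[S\mathbf 1_G]\ge\Big(\tfrac12-\sqrt{3p}\Big)n\ell\ge n\ell/16.$$

*Case $p>\frac1{16}$.* We have $L_a\le F_a+B_a$. Here $F_a$ counts the leaks of the $t$ rounds that inspect $a$, and $B_a$ counts those of the $s$ deletions that inspect $a$. Lemma 7(2) gives $\mathbb E[F_a^2]\le3(d\ell)^2$. The variable $B_a$ is binomial with mean at most $d\ell/2$, so $\mathbb E[B_a^2]\le(d\ell)^2$. Therefore $\mathbb E[L_a^2]\le9(d\ell)^2$. By Cauchy–Schwarz,

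$$\mathbb E\Big[\mathbf 1_{G^c}\sum_{a\in Z}L_a\Big]\le\sqrt{\mathbb E\big[|Z|\mathbf 1_{G^c}\big]}\,\sqrt{\sum_a\mathbb E[L_a^2]}\le\sqrt{\delta np}\cdot3d\ell\sqrt n=\frac{\sqrt p}{32}\,n\ell.$$

On $G$ we simply use $\sum_aL_a=S+s$. Summing Lemma 11 over all queues now yields

$$s\le\mathbb E\Big[\sum_{a\in Z}L_a\Big]\le\mathbb E[S\mathbf 1_G]+(1-p)s+\frac{\sqrt p}{32}\,n\ell.$$

Hence $\mathbb E[S\mathbf 1_G]\ge\sqrt p\,\big(\frac{\sqrt p}4-\frac1{32}\big)n\ell\ge n\ell/128$, which proves (3). ∎

*Proof of the lower bound in Theorem 3.* Let $k=\lfloor c\rfloor$ and $d=k+1$. A deletion samples exactly $k$ queues with probability $\beta=1-(c-k)>0$. For integers $j$ we therefore have

$$g(j)\ge\beta(j/n)^k\ge\beta j/n^k.$$

We apply Lemma 8 with both $\varphi(x)=\beta(x/n)^k$ and $\varphi(x)=\beta x/n^k$. For $\ell=\ell(t)$ this gives

$$\ell(1+\ell)^k\ge\frac{\beta t}{2^kn}\qquad\text{and}\qquad\ell(1+\ell)\ge\frac{\beta t}{2n^k}.$$

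For $t\ge4^kn/\beta$, the first inequality forces $\ell\ge1$. Using $1+\ell\le2\ell$, we obtain

$$\ell\ge\max\left\{\Big(\frac{\beta t}{4^kn}\Big)^{1/(k+1)},\ \Big(\frac{\beta t}{4n^k}\Big)^{1/2}\right\}.$$

Since $g(\lceil\delta n\rceil)\ge\beta\delta^k$, Lemma 12 with $t=\lfloor m/3\rfloor$ proves the bound. ∎

*Proof of the lower bound in Theorem 4.* Here $d=c$ and

$$g(j)=\binom jc\Big/\binom nc\ge\varphi(j),\qquad\text{where }\varphi(x)=\big((x-c)_+/n\big)^c.$$

First let $n\ge2c/\delta$, so that $n\ge8c$ and $g(\lceil\delta n\rceil)\ge(\delta/2)^c$. If $\ell=\ell(t)$ satisfies $1+\ell\le\frac n{4c}$, then $\frac n{2+2\ell}-c\ge\frac n{4+4\ell}$. Lemma 8 then gives $n\ell\ge t(4+4\ell)^{-c}$. In every case, therefore,

$$1+\ell(t)\ge\min\Big\{\frac n{4c},\ \frac14\Big(\frac tn\Big)^{1/(c+1)}\Big\}.$$

For $t\ge t_0=8^{c+1}n$ this minimum is at least $2$. So $\ell(t)\ge1$, and $\ell(t)$ is at least half of the minimum. Lemma 9 gives $\ell(t)\ge\frac12(t/t_0)^{1/(42c)}$ as well. Lemma 12 turns these two estimates into the claimed bound.

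For the finitely many $n$ with $c<n<2c/\delta$, the claim reduces to $R(m)=\Omega(m^{1/(42c)})$. Since $\sigma_1=c/n\in(0,1)$, this follows from Lemma 9 with $d=c$ and from Lemma 10. ∎

## 5 The Upper Bound

We now consider arbitrary operation sequences. The following lemma completes the proofs of Theorems 3 and 4.

**Lemma 13.** *Every sampling scheme satisfies $R(m)\le30d^2\sqrt{nm}$ for all $m\ge n$.*

We use the Efron–Stein inequality [3, Theorem 3.1]. If $f$ is a square-integrable function of finitely many independent variables, and $f^{(i)}$ is its value after resampling the $i$th variable, then

$$\operatorname{Var}f\le\tfrac12\sum_i\mathbb E\big[(f-f^{(i)})^2\big].$$

*Proof.* Fix an operation sequence, and consider the state before its final deletion. Let $U$ be the number of stored elements smaller than the top-element of one fixed queue $b$. The final rank error is at most the corresponding number for any inspected queue. A uniformly chosen inspected queue is uniform among all queues and independent of the state. By symmetry, it suffices to bound $\mathbb E[U]$.

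*Changing one random choice.* View a state as a set of pairs (key, queue). Suppose that $P'$ is the state $P$ with one extra pair, and apply the same operation with the same random choice to both. We claim that the resulting states are related in the same way.

This is clear for an insertion. A deletion either removes the same pair from both states, or it removes the extra pair from $P'$. In the latter case $P'$ becomes $P$, while $P$ loses one pair. This proves the claim.

Now compare two executions that differ in one random choice.

- If it is the queue of an element, each final state has one pair more than the execution that omits this element.
- If it is the sample of a deletion, each final state has one pair fewer than the execution that omits this deletion.

Either way, the two final states differ by exchanging at most one pair.

*A tail bound.* Let $N_a(x)$ be the number of keys at most $x$ in queue $a$, and let $N(x)=\sum_aN_a(x)$. The function $x\mapsto\mathbb E[N(x)]$ rises from $0$ to infinity in steps of size at most $1$. Given $r\ge1$, we can therefore choose $x$ with $r\le\mathbb E[N(x)]\le2r$.

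At most $m$ elements have been deleted, so at most $2r+m$ initial keys are at most $x$. As in Observation 5, the keys at most $x$ evolve independently of the larger ones. So the numbers $N_a(x)$ depend on at most $2(m+r)$ random choices.

Resampling one choice changes the vector $(N_a(x))_a$ by a vector of squared length at most $2$. It changes $N(x)$ by at most $1$. The Efron–Stein inequality and symmetry give

$$\operatorname{Var}N_b(x)\le\frac{2(m+r)}n,\qquad\operatorname{Var}N(x)\le m+r.$$

If $U\ge3r$, then $N_b(x)=0$ or $N(x)\ge3r$. Since $\mathbb E[N_b(x)]\ge r/n$, Chebyshev's inequality yields

$$\Pr[U\ge3r]\le\frac{2n(m+r)}{r^2}+\frac{m+r}{r^2}\le\frac{3n(m+r)}{r^2}.\tag{4}$$

*A crude second moment.* Let $B$ be the number of earlier deletions that inspected $b$. Let $V$ be the $(B+1)$st smallest initial key of $b$. The top-element of $b$ is at most $V$, so $U\le m+V$.

The variable $B$ is binomial with mean at most $dm/n$, and it is independent of the initial placement. Since $dm/n\ge1$, we have $\mathbb E[(B+1)^2]\le6(dm/n)^2$. Given $B$, the key $V$ is a sum of $B+1$ geometric variables, each with second moment at most $2n^2$. Thus $\mathbb E[V^2]\le12d^2m^2$ and $\mathbb E[U^2]\le26d^2m^2$.

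*Conclusion.* Put $u=\sqrt{nm}$. We bound $\Pr[U\ge3r]$ by $1$ for $r\le u$, by (4) for $u<r\le m^2/u$, and by $\mathbb E[U^2]/(9r^2)$ beyond that. This gives

$$\mathbb E[U]=3\int_0^\infty\Pr[U\ge3r]\,dr\le3\Big(u+\frac{3nm}u+3n\ln\frac mn+\frac{26}9d^2u\Big)\le30d^2u,$$

where the last step uses $\ln(m/n)\le\sqrt{m/n}$. ∎

## 6 Future Work

For the $c$-MultiQueue we have determined the growth of the worst-case rank error in $m$, but its dependence on $n$ only for $c<2$. For $c=2$, our bounds $\Omega(n^{2/3}m^{1/3}+\sqrt m)$ and $O(\sqrt{nm})$ differ by a factor of up to $\sqrt n$. We do not know whether the lower bound is tight.

When $\sigma_n=0$, as for distinct queues, we have shown polynomial growth without finding the exponent. Part 3 of Theorem 1 does not apply in this case either. It thus remains possible that sampling distinct queues keeps the expected rank error at $O(n)$ on average over the deletions of every operation sequence.

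Finally, our sequences insert keys smaller than keys that have already been deleted. It would be useful to know exactly which restrictions on the keys suffice for the bounds of [1] and [7].
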